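\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dg}{\operatorname{div}_g}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\vb}{\bar v}
\newcommand{\gb}{\bar g}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A short proof of regularity for coupled two-dimensional\\
Nonlinear Fokker-Planck and Navier-Stokes Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Constantin, Fefferman, Titi and Zarnescu proved
global regularity for a planar Navier-Stokes fluid coupled to particles that
move with a time average of its velocity. We give a short proof of their
theorem. The problem is reduced to one linear inequality for the Lipschitz norm
of the velocity, with a coefficient controlled by the energy. The proof needs
neither a frequency decomposition nor a preliminary $L^\infty$ bound for the
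velocity, and it applies unchanged when the time average is removed.

\section{Introduction}
This paper concerns global regularity for a viscous fluid in $\R^2$ that
contains microscopic particles. The configuration of a particle is a point $m$
of a smooth, compact, connected Riemannian manifold $M$ of dimension $d$,
without boundary. Operators on $M$ carry the subscript $g$, while $\nabla$ and
$\Delta$ act on $x\in\R^2$. We write $\|\cdot\|_\beta$ for the norm of
$L^\beta(\R^2)$ and
$$
|h|_l=\|(I-\Delta_g)^{l/2}h\|_{L^2(M)}
$$
for the norm of $H^l(M)$, with scalar product $(\cdot,\cdot)_l$. We fix
$s>\frac d2+1$. The particles have a density $f(x,m,t)\ge0$, to which we
associate
$$
\rho(x,t)=\int_M f\,dm\le 1,\qquad N(x,t)=|\nabla f(x,\cdot,t)|_{-s}.
$$
Thus $f(x,\cdot,t)$ belongs to the set $\cP$ of nonnegative measures on $M$ of
mass at most one. Since $H^{s-1}(M)\subset C(M)$, we have
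\begin{equation}\label{mass}
|f|_{-s}\le|f|_{1-s}\le C\rho .
\end{equation}

The particles act on the fluid through a stress tensor
$\sigma(x,t)=\Sigma(f(x,\cdot,t))$. We assume that
\begin{equation}\label{Sigma}
|\Sigma(h)|\le c\int_M h,\qquad |\Sigma(h)-\Sigma(h')|\le c|h-h'|_{-s}
\qquad(h,h'\in\cP).
\end{equation}
This is the same as asking that $|\sigma|\le c\rho$ and $|\nabla\sigma|\le cN$
for all $f$, as one sees by taking $f$ locally affine in $x$. These two
inequalities are the properties of the stress under which the theorem of
\cite{cftz} is proved. The example considered there is
\begin{equation}\label{series}
\Sigma(h)=\sum_{j\ge1}\int_{M^j}\gamma^{(j)}(m_1,\dots,m_j)\,
h(m_1)\cdots h(m_j)\,dm_1\cdots dm_j
\end{equation}
with smooth kernels. Let $\Gamma_j$ bound the $H^s(M)$ norm of $\gamma^{(j)}$
in each variable, uniformly in the others. Changing one factor at a time shows
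that (\ref{Sigma}) holds if $\sum j\Gamma_j<\infty$. In particular it holds,
with any $s$, for every finite sum.

Constantin \cite{c} proved global regularity when the fluid obeys the Stokes
equations. Constantin, Fefferman, Titi and Zarnescu \cite{cftz} treated the
planar Navier-Stokes equations, with particles advected by a time average of
the velocity $v$. Their main step is a logarithmic bound for
$\int\|\nabla v\|_\infty dt$. It is obtained from the Littlewood-Paley and Bony
decompositions, following Chemin and Masmoudi \cite{chm}, and is combined with
vorticity estimates and an inequality of Br\'ezis-Gallouet type. Constantin and
Masmoudi \cite{cm} removed the average by means of estimates with loss of
regularity; see also \cite{mzz}. Two more direct proofs followed. Lei and Wang
\cite{lw}, using the method of Lei, Masmoudi and Zhou \cite{lmz}, avoid the
loss of regularity but keep the paraproducts and the Chemin-Masmoudi estimate.
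Constantin and Seregin \cite{cs2}, working on the torus, regard $v\otimes v$ as
part of a bounded stress. For this they must first bound $v$ in $L^\infty$,
which they do by a higher integrability estimate and the local H\"older
regularity theory of \cite{cs1}.

Our proof rests on the inequality
$$
\|v\cdot\nabla v\|_r\le\|v\|_r\|\nabla v\|_\infty,\qquad r>2.
$$
Its right side is linear in the quantity we want to bound, and the energy gives
the factor $\|v\|_r$ exactly the integrability in time that Duhamel's formula
requires. The effect of the particles is also linear in
$\|\nabla v\|_\infty$: the stress contributes only the logarithm of its
gradient, and this gradient grows at most exponentially with
$\int\|\nabla v\|_\infty dt$. The coupled system therefore yields a single
linear inequality, (\ref{linear}) below, which is solved by subdividing the
time interval. The energy inequality is the only bound on the fluid that has to
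be known in advance.

Several ingredients are borrowed. The inequality for $N$ in Lemma~\ref{lemN}
and its proof come from \cite{c,cftz}. The logarithm is extracted from the
Duhamel integral of the stress as in \cite{cs2}. The convective term is treated
linearly, with a coefficient controlled by the energy, in \cite{cm,lmz,lw};
there this is done in H\"older norms of $\nabla v$, and the Lipschitz norm
still requires the estimate of \cite{chm}. The subdivision of the time interval
is familiar from dispersive equations \cite{caz}. What we add is the
observation that the linear treatment works in the Lipschitz norm itself and
then closes the whole system.

Sections 2 and 3 contain the a priori bounds. The Appendix proves
Lemma~\ref{lemN} and supplies the routine steps (construction, uniqueness,
higher derivatives), which are not written out in \cite{cftz}.

\section{Estimates for 2-D Navier-Stokes Equations with Bounded Stress}
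Fix $T>0$ and $2<r<\infty$, and define $q$ by
$$
\frac1q+\frac1r=\frac12 .
$$
In this section $\sigma$ is given and $v$ solves
\begin{equation}\label{ns}
\partial_tv+v\cdot\nabla v+\nabla p=\nu\Delta v+\nabla\cdot\sigma,
\qquad\nabla\cdot v=0,\qquad v(0)=v_0 .
\end{equation}
We assume that $v,\sigma\in C([0,T];H^k(\R^2))$ for all $k$. The constants $C$
depend only on $T,r,\nu$ and on upper bounds for
$\|v_0\|_2+\|v_0\|_{W^{2,r}}$ and $\sup_t(\|\sigma\|_2+\|\sigma\|_\infty)$.

Let $S(t)=e^{\nu t\Delta}{\mathbb P}$, where $\mathbb P$ is the Leray
projector. Duhamel's formula reads
\begin{equation}\label{duh}
v(t)=e^{\nu t\Delta}v_0+\int_0^tS(\theta)F(t-\theta)\,d\theta,\qquad
F=\nabla\cdot\sigma-v\cdot\nabla v .
\end{equation}
We use three classical linear facts. First, $S(t)$ is convolution with
$t^{-1}O(x/\sqrt t)$, where $|\nabla^jO(x)|\le C_j(1+|x|)^{-2-j}$
(\cite{lr}, Chapter 11). By H\"older's inequality,
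\begin{equation}\label{oseen}
\|\nabla^jS(t)\phi\|_\infty\le Ct^{-\frac j2-\frac1r}\|\phi\|_r\quad(j=0,1),
\qquad
\|\nabla^2S(t)\phi\|_\infty\le Ct^{-1}\|\phi\|_\infty .
\end{equation}
Second, maximal regularity for the heat equation (\cite{lr}, Chapter 7) and the
boundedness of Riesz transforms in $L^r$ give, for any $v_0$ and $F$ in
(\ref{duh}) and $t\le T$,
\begin{equation}\label{maxreg}
\|\nabla^2v\|_{L^2(0,t;L^r)}\le
C\|\nabla^2v_0\|_r+C\|F\|_{L^2(0,t;L^r)} .
\end{equation}
Third, the Hardy-Littlewood-Sobolev inequality on the line
(\cite{stein}, Chapter V) states that
\begin{equation}\label{hls}
\big\||t|^{\frac1q-1}*\phi\big\|_{L^r(\R)}\le C\|\phi\|_{L^2(\R)} .
\end{equation}

Set
$$
g(t)=\|\nabla v(t)\|_\infty,\qquad a(t)=1+\|v(t)\|_r,\qquad
Z(t)=1+\|ag\|_{L^2(0,t)},
$$
so that $\|v\cdot\nabla v\|_r\le ag$. The energy inequality
$$
\|v(t)\|_2^2+\nu\int_0^t\|\nabla v\|_2^2\le
\|v_0\|_2^2+\frac1\nu\int_0^t\|\sigma\|_2^2
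$$
and the Gagliardo-Nirenberg inequality
$\|v\|_r\le C\|v\|_2^{2/r}\|\nabla v\|_2^{2/q}$ imply
\begin{equation}\label{aq}
\|a\|_{L^q(0,T)}\le C .
\end{equation}

\begin{lemma}\label{lemZ}
Suppose that, for some $B\ge1$,
\begin{equation}\label{linear}
\|g\|_{L^r(0,t)}\le BZ(t)\qquad\mbox{for all }t\le T .
\end{equation}
Then $Z(T)\le 2^{CB^q}$.
\end{lemma}
\noindent{\bf Proof.} By (\ref{aq}) there are times $0=t_0<\dots<t_J=T$, with
$J\le CB^q$, such that $\|a\|_{L^q(t_{j-1},t_j)}\le\frac1{2B}$. By H\"older's
inequality,
$$
Z(t_j)\le Z(t_{j-1})+\|a\|_{L^q(t_{j-1},t_j)}\|g\|_{L^r(0,t_j)}
\le Z(t_{j-1})+\tfrac12Z(t_j).
$$
Thus $Z(t_j)\le2Z(t_{j-1})$, and $Z(0)=1$.\qed

\begin{thm}\label{thmNS}
Let $Y(t)=2+\sup_{t'\le t}\|\nabla\sigma(t')\|_r$. For $t\le T$,
\begin{align}
\|v(t)\|_\infty+\|\nabla^2v\|_{L^2(0,t;L^r)}
&\le CZ(t)+C\|\nabla\sigma\|_{L^2(0,t;L^r)},\label{second}\\
\|g\|_{L^r(0,t)}&\le CZ(t)+C\log Y(t).\label{first}
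\end{align}
\end{thm}
\noindent{\bf Proof.} Recall that $W^{2,r}\subset W^{1,\infty}$. We have
$\|F\|_r\le C\|\nabla\sigma\|_r+ag$. Hence (\ref{second}) follows from
(\ref{maxreg}) and from (\ref{oseen}) with $j=0$, because
$\theta^{-1/r}\in L^2(0,T)$.

For (\ref{first}) we take the gradient of (\ref{duh}). The stress term can be
estimated by either inequality in (\ref{oseen}), and the convective term by the
first. Since $-\frac12-\frac1r=\frac1q-1$,
$$
g(t)\le\|\nabla v_0\|_\infty
+C\int_0^t\min\big\{\theta^{-1},\,Y(t)\theta^{\frac1q-1}\big\}\,d\theta
+C\int_0^t\theta^{\frac1q-1}(ag)(t-\theta)\,d\theta .
$$
Splitting at $\theta=Y(t)^{-q}$ bounds the first integral by
$q+\log_+(TY(t)^q)\le C\log Y(t)$. Now take the norm in $L^r(0,t)$. As $Y$ is
nondecreasing, (\ref{hls}) applied to $ag\,{\bf 1}_{(0,t)}$ gives
(\ref{first}).\qed

\section{The Coupled Fokker-Planck and\\ Navier-Stokes System in 2D}
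We now let the stress in (\ref{ns}) be $\sigma=\Sigma(f)$, where $f$ solves
\begin{equation}\label{fp}
D_tf+\dg(Gf)=\frac1\tau\Delta_gf,\qquad D_t=\partial_t+\vb\cdot\nabla,
\qquad f(0)=f_0 .
\end{equation}
The drift on $M$ is
\begin{equation}\label{G}
G=\sum_{i,j=1}^2c^{ij}(m)\,\partial_j\vb_i
+\frac b\tau\nabla_g\int_MK(m,m')f(x,m',t)\,dm',
\end{equation}
with given smooth vector fields $c^{ij}$ on $M$ and a given smooth kernel $K$.
The advecting velocity is
$$
\vb(t)=(\mu*v)(t)=\int v(t-\theta)\,d\mu(\theta),
$$
where $\mu$ is a probability measure on $[0,\infty)$ and $v$ is extended by
zero to negative times. The model of \cite{cftz} is obtained when $\mu$ is
uniform on $[0,\tau]$, and that of \cite{cm} when $\mu=\delta_0$. In the
estimates we use only Minkowski's inequality
\begin{equation}\label{mink}
\|\mu*w\|_{L^\beta(0,t;X)}\le\|w\|_{L^\beta(0,t;X)},
\end{equation}
valid for $1\le\beta\le\infty$ and any Banach space $X$. We write
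$\gb(t)=\|\nabla\vb(t)\|_\infty$.

The particles enter through the following inequality, proved in the Appendix.

\begin{lemma}\label{lemN}
If $\vb$ is smooth and $f$ is a smooth solution of (\ref{fp}) with values in
$\cP$, then
\begin{equation}\label{N}
D_tN^2\le C(1+|\nabla\vb|)N^2+C|\nabla^2\vb|^2
\end{equation}
at every $(x,t)$, with $C$ depending only on $M,s,b,\tau,K$ and the $c^{ij}$.
\end{lemma}

\begin{thm}\label{main}
Let $\nu,\tau,b>0$, $2<r<\infty$, $s>\frac d2+1$, and assume (\ref{Sigma}). Let
$v_0\in L^2\cap W^{2,r}(\R^2)$ be divergence-free, and let $f_0\ge0$ satisfy
$$
\rho(\cdot,0)\le1,\qquad\rho(\cdot,0)\in L^1(\R^2),\qquad
N(\cdot,0)\in L^r(\R^2).
$$

{\rm(i)} The system (\ref{ns}), (\ref{fp}) with $\sigma=\Sigma(f)$ has a unique
global solution such that $f\ge0$, $\rho\le1$ and, for every $T>0$,
\begin{equation}\label{class}
\begin{gathered}
v\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1\cap W^{2,r})\cap L^r(0,T;W^{1,\infty}),\\
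\rho\in L^\infty(0,T;L^1),\qquad
f\in L^\infty\big(0,T;W^{1,r}(\R^2;H^{-s}(M))\big).
\end{gathered}
\end{equation}
These norms are bounded in terms of $T$, the parameters and the above norms of
the data, uniformly in $\mu$. For $t>0$, $f$ is smooth in $m$.

{\rm(ii)} Let $k\ge1$ be an integer and let $l\ge-s$. Assume also that
$v_0\in W^{k+1,r}$ and that
\begin{equation}\label{high}
\big\||f|_l\big\|_\infty+\sum_{j=1}^k\big\||\nabla^jf|_l\big\|_r
\end{equation}
is finite at $t=0$. If $k\ge2$, assume that $\Sigma$ is $C^k$ with bounded
derivatives on $\cP\subset H^{-s}(M)$, as every finite sum (\ref{series}) is.
Then (\ref{high}) is bounded a priori on $[0,T]$, and so is the norm of $v$ in
$L^2(0,T;W^{k+1,r})$. In particular, $k=2$ gives a bound for $f$ in
$L^\infty(0,T;W^{1,\infty}(\R^2;H^l(M)))$. If the assumptions hold for all $k$
and $l$, the solution is $C^\infty$ in $(x,m)$.
\end{thm}

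\noindent{\bf Remark.} This contains the main theorem of \cite{cftz} (Theorem 3
of the arXiv version), whose hypothesis $N(\cdot,0)\in L^2$ is not needed. Two
points of that statement call for comment.

First, the bound for $f$ is printed there with $W^{1,\infty}$ in place of the
$W^{1,r}$ in (\ref{class}). This cannot hold without a further assumption. It
would force $f_0$ to be Lipschitz in $x$, whereas the hypotheses allow
$f_0=\rho_0(x)/{\rm vol}(M)$ for any compactly supported $\rho_0\in W^{1,r}$
with $0\le\rho_0\le1$. The argument of \cite{cftz} controls $N$ in
$L^2\cap L^r$, and the exponent is $r$ in \cite{cm,lw}. Part (ii) gives the
$W^{1,\infty}$ bound for smoother data.

Second, the hypothesis on $\nabla f_0$ is stated there in $H^{-s'}(M)$ for some
real $s'$. If $s'\le\frac d2+1$ it implies ours, so (i) applies. Part (ii) with
$l=-s'$ then gives the bounds in $H^{-s'}(M)$. The condition
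$|f_0|_{-s'}\in L^\infty$ used for this is part of the conclusion stated in
\cite{cftz}, taken at $t=0$.

\medskip
\noindent{\bf Proof.} We prove here the a priori bounds in (i). We work with
the approximate solutions constructed in Section~\ref{exist}. For these, $v$
and $\sigma$ are as in Section 2, and $f$ is a smooth solution of (\ref{fp}),
compactly supported in $x$, with values in $\cP$. The stress is a mollification
in $x$ of $\Sigma(f)$, and $\mu$ is replaced by another probability measure.

Integrating (\ref{fp}) over $M$ gives $D_t\rho=0$. The flow of $\vb$ preserves
area, so the Lebesgue norms of $\rho$ are conserved. With $n(t)=\|N(t)\|_r$, we
get from (\ref{Sigma})
$$
\|\sigma(t)\|_2+\|\sigma(t)\|_\infty\le C,\qquad
\|\nabla\sigma(t)\|_r\le Cn(t).
$$
In particular the constants of Section 2 are controlled by the data. We
integrate (\ref{N}) along the flow and take the norm in $L^{r/2}$. Using
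(\ref{mink}) and (\ref{second}),
\begin{align*}
n(t)^2&\le n(0)^2+C\int_0^t(1+\gb)n^2+C\int_0^t\|\nabla^2\vb\|_r^2\\
&\le CZ(t)^2+C\int_0^t(1+\gb)n^2 .
\end{align*}
The function $Z\ge1$ is nondecreasing, and
$\int_0^t\gb\le\int_0^tg\le\sqrt T\,Z(t)$ because $a\ge1$. Gronwall's
inequality therefore gives
\begin{equation}\label{nZ}
n(t)\le e^{CZ(t)},\qquad\mbox{hence}\qquad\log Y(t)\le CZ(t).
\end{equation}
Inserted in (\ref{first}), this is (\ref{linear}) with $B=C$. By
Lemma~\ref{lemZ}, $Z(T)\le C$. Then (\ref{nZ}), (\ref{first}) and
(\ref{second}) yield
\begin{equation}\label{bounds}
\sup_{t\le T}\big(n(t)+\|v(t)\|_\infty\big)+\|g\|_{L^r(0,T)}
+\|\nabla^2v\|_{L^2(0,T;L^r)}\le C .
\end{equation}
Together with the energy inequality and (\ref{mass}), this bounds all the norms
in (\ref{class}). Existence, uniqueness and the remaining regularity statements
are verified in Sections~\ref{exist}--\ref{higher}.\qed

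\section{Appendix: Proof of Lemma \ref{lemN} and Completion of
Theorem \ref{main}}

\subsection{Proof of Lemma \ref{lemN}}
Let $l\in\R$, let $V$ be a smooth vector field on $M$, and let $\|V\|_*$ denote
its $C^J(M)$ norm, with $J$ large enough depending on $l$ and $d$. Then
\begin{equation}\label{M}
|\dg(Vh)|_{l-1}\le C\|V\|_*|h|_l,\qquad
|(\dg(Vh),h)_l|\le C\|V\|_*|h|_l^2 .
\end{equation}
The first inequality holds because $A=\dg(V\,\cdot)$ is a differential operator
of order one. For the second, let $\Lambda=(I-\Delta_g)^{l/2}$ and integrate by
parts:
$$
(Ah,h)_l=\frac12\int_M(\dg V)|\Lambda h|^2dm+([\Lambda,A]h,\Lambda h)_0 .
$$
The commutator of scalar pseudodifferential operators of orders $l$ and $1$ has
order $l$. It thus maps $H^l$ to $L^2$, with a norm controlled by finitely many
derivatives of $V$ (\cite{hor}, Section 18.1). This proves (\ref{M}).

Since $K$ is smooth, (\ref{G}) and (\ref{mass}) give
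\begin{equation}\label{Gj}
\|\nabla^jG\|_*\le C\big(|\nabla^{j+1}\vb|+|\nabla^jf|_{-s}\big),\qquad
\|G\|_*\le C(1+|\nabla\vb|).
\end{equation}
The function $h=\partial_if$ solves
\begin{equation}\label{heq}
D_th+\dg(Gh)-\frac1\tau\Delta_gh=-\partial_i\vb\cdot\nabla f-\dg(f\,\partial_iG).
\end{equation}
By (\ref{M}), (\ref{Gj}) and $|f|_{1-s}\le C$, the right side has $H^{-s}$ norm
at most $|\nabla\vb|N+C(|\nabla^2\vb|+N)$. Take the scalar product of
(\ref{heq}) with $h$ in $H^{-s}$. We have $(\Delta_gh,h)_{-s}\le0$, and the
drift term is at most $C(1+|\nabla\vb|)N^2$ by (\ref{M}). Summing over $i$ and
using Young's inequality gives (\ref{N}).\qed

\subsection{Existence}\label{exist}
We use a retarded mollification, in the spirit of \cite{ckn}. Let
$\chi_\epsilon$ be a smooth probability density supported in
$(\epsilon,2\epsilon)$ and $\eta_\epsilon\ge0$ a standard mollifier in $x$. Let
$\zeta\in C_c^\infty(\R^2;[0,1])$ equal one near the origin. Replace $\mu$ by
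$\chi_\epsilon*\mu$, the stress by $\eta_\epsilon*\Sigma(f)$, and the data by
$$
\eta_\epsilon*v_0,\qquad
\zeta(\epsilon x)\,e^{\epsilon\Delta_g}(\eta_\epsilon*f_0).
$$
These data satisfy the hypotheses of (i), and those of (ii) when they are
assumed, uniformly in $\epsilon\le1$. Here we use that the derivatives of
$\zeta(\epsilon x)$ are bounded in $L^r\cap L^\infty$.

The new $\vb$ vanishes on $[0,\epsilon]$, and on $[0,(j+1)\epsilon]$ it is
determined by $v$ on $[0,j\epsilon]$. So the two equations can be solved in
turn, on successive intervals. When $\vb$ is known, (\ref{fp}) is, along each
trajectory of $\vb$, a semilinear parabolic equation on $M$. Its local solution
(\cite{taylor}, Chapter 15) depends smoothly on the starting point of the
trajectory, stays nonnegative and keeps its mass. Hence $G$ stays bounded in
every $C^J(M)$, and the solution continues by linear theory. When $f$ is known,
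(\ref{ns}) is the planar Navier-Stokes system with data and force in every
$H^k$, which has a global solution in every $H^k$ \cite{lad,temam}. We obtain
solutions $(v^\epsilon,f^\epsilon)$ of the kind used in Section 3, and they
obey (\ref{bounds}) uniformly in $\epsilon$.

By the equations and (\ref{mass}), $\partial_tv^\epsilon$ is bounded in
$L^2(0,T;L^r)$ and $\partial_tf^\epsilon$ in $L^2(0,T;L^r(\R^2;H^{-1-s}))$. For
each disk $\Omega$ the embeddings
$$
W^{2,r}(\Omega)\subset C^1(\bar\Omega),\qquad
W^{1,r}(\Omega;H^{-s})\cap L^\infty(\Omega;H^{1-s})\subset C(\bar\Omega;H^{-s})
$$
are compact, by Morrey's inequality and the Arzel\`a-Ascoli theorem. The
Aubin-Lions lemma \cite{simon} gives a subsequence such that, for all $\Omega$,
$$
v^\epsilon\to v\ \mbox{ in }L^2(0,T;C^1(\bar\Omega)),\qquad
f^\epsilon\to f\ \mbox{ in }C([0,T]\times\bar\Omega;H^{-s}).
$$
By (\ref{mink}), $\chi_\epsilon*\mu*v^\epsilon\to\mu*v$ in the first of these
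spaces. By (\ref{Sigma}), the stresses converge locally uniformly to
$\Sigma(f)$. Hence $(v,f)$ solves the initial value problem in the sense of
distributions, with $f$ taking values in $\cP$. All the a priori bounds,
including those of Section~\ref{higher}, pass to the limit by lower
semicontinuity. By uniqueness, the solutions obtained for different $T$ agree.

\subsection{Uniqueness}
Let $(v,f)$ and $(v',f')$ be solutions in the class of (i) with the same data.
Put $w=v-v'$, $h=f-f'$ and $y(t)=\||h|_{-s}\|_2$. Then $h$ solves (\ref{heq})
with the right side replaced by
$$
-\bar w\cdot\nabla f'-\dg\big((G-G')f'\big).
$$
Its $H^{-s}$ norm is at most $|\bar w|N'+C(|\nabla\bar w|+|h|_{-s})$, and
$\|\bar wN'\|_2\le\|\bar w\|_q\|N'\|_r\le C\|\bar w\|_{H^1}$. By (\ref{mass}),
(\ref{class}) and the equation,
$$
h\in L^2(0,T;L^2(\R^2;H^{1-s})),\qquad
\partial_th\in L^2(0,T;L^2(\R^2;H^{-1-s})).
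$$
We may therefore pair the equation with $h$ in $L^2(\R^2;H^{-s})$
(\cite{temam}, Chapter III, Lemma 1.2). The transport term integrates to zero.
From (\ref{M}), and from the energy identity for $w$ and (\ref{Sigma}), we
obtain
\begin{align*}
\frac d{dt}y^2&\le C(1+\gb)y^2+C\|\bar w\|_{H^1}^2,\\
\frac d{dt}\|w\|_2^2+\nu\|\nabla w\|_2^2&\le
2\|\nabla v'\|_\infty\|w\|_2^2+Cy^2 .
\end{align*}
The second inequality gives $\int_0^t\|w\|_{H^1}^2\le C\int_0^ty^2$. The first,
with (\ref{mink}), then gives $y(t)^2\le C\int_0^t(1+\gb)y^2$. Hence $y=0$ and
$w=0$.

\subsection{Higher derivatives}\label{higher}
We return to the approximate solutions, for which $\|\gb\|_{L^2(0,T)}\le C$ by
(\ref{bounds}). If $D_th-\frac1\tau\Delta_gh=E$, then Young's inequality gives
\begin{equation}\label{diss}
D_t|h|_l^2+\frac1\tau|h|_{l+1}^2\le\frac2\tau|h|_l^2+\tau|E|_{l-1}^2 .
\end{equation}
For $h=f$ the right side is at most $C(1+\gb^2)|f|_l^2$, by (\ref{M}) and
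(\ref{Gj}). Thus $|f|_l$ stays bounded if it is bounded initially. Moreover,
for any $J$ the sum $\Phi=\sum_{j=0}^J\frac{(t/\tau)^j}{j!}|f|_{j-s}^2$ obeys
$D_t\Phi\le C(1+\gb^2)\Phi$, because the dissipation absorbs the derivatives of
the weights. So $|f|_{J-s}\le C_Jt^{-J/2}$, which completes (i).

We prove (ii) by induction on $k$. By (i) or by the previous step, $v$ is
bounded in $L^2(0,T;W^{k,r})$. We use the Gagliardo-Nirenberg inequalities
\begin{equation}\label{gn}
\|\nabla^j\phi\|_{kr/j}\le C\|\phi\|_\infty^{1-j/k}\|\nabla^k\phi\|_r^{j/k},
\qquad0\le j\le k .
\end{equation}
Their proof by integration by parts (\cite{taylor}, Chapter 13, Section 3)
applies to functions with values in a Hilbert space. Let
$n_k=\||\nabla^kf|_l\|_r$. For $h=\nabla^kf$, Leibniz' rule, (\ref{M}) and
(\ref{Gj}) give
$$
|E|_{l-1}\le C\sum_{j=0}^k\big(|\nabla^{j+1}\vb|+|\nabla^jf|_l\big)
|\nabla^{k-j}f|_l .
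$$
We apply H\"older's inequality and (\ref{gn}) to $\nabla\vb$, $f$ and $v$,
recalling that $|f|_l$ and $|v|$ are bounded. This yields
$$
\big\||E|_{l-1}\big\|_r\le C(1+\gb)n_k+C\|\nabla^{k+1}\vb\|_r,
$$
$$
\|\nabla^k(v\otimes v)\|_r\le C\|\nabla^kv\|_r,\qquad
\|\nabla^k\sigma\|_r\le Cn_k .
$$
The last bound uses the chain rule if $k\ge2$ and (\ref{Sigma}) if $k=1$. Now
(\ref{maxreg}), applied to $\nabla^{k-1}v$, gives
$$
\int_0^t\|\nabla^{k+1}v\|_r^2\le C+C\int_0^tn_k^2 .
$$
We integrate (\ref{diss}) along the flow, take the norm in $L^{r/2}$ and use
(\ref{mink}), to obtain
$$
n_k(t)^2\le C+C\int_0^t(1+\gb^2)n_k^2 .
$$
Gronwall's inequality bounds $n_k$, and with it $\nabla^{k+1}v$ in
$L^2(0,T;L^r)$. The last two assertions of (ii) follow by Sobolev
embedding.\qed

\end{document}
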